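\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,cite,hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The optimal adversary in prediction with expert advice\\ uses splits of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in the continuum limit of prediction with $n$ experts, an optimal adversary must split the experts into groups of sizes $m$ and $n-m$ for every $2\leq m\leq n/2$. It therefore needs at least $\lfloor n/2\rfloor-1$ rank directions, under geometric stopping and with a finite horizon. The proof rests on second order regularity that holds for every $n$. We show that the Hessian of the value function is continuous at the origin, and we obtain a rule for the optimal adversary on the line where all experts but one are tied. The main tool is a Liouville theorem in which permutation symmetry takes the place of uniform ellipticity.
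\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:intro}

In prediction with expert advice~\cite{hannan,cover}, a player repeatedly follows one of $n$ experts, and an adversary decides which experts gain in each round. The player tries to keep their regret to the best expert small. Drenska and Kohn~\cite{DK} proved that the rescaled value of a long game converges to the viscosity solution of
\begin{equation}\label{eq:elliptic}
 u-\frac12\max_{\v\in\{0,1\}^n}D_\v^2u=\phi,\qquad \phi(x)=\max_ix_i,
\end{equation}
when the game stops at a geometric time, and of
\begin{equation}\label{eq:parabolic}
 \partial_\tau U=\frac12\max_{\v\in\{0,1\}^n}D_\v^2U,\qquad U(0,\cdot)=\phi,
\end{equation}
when the horizon is known. Here $x_i$ is the regret to expert $i$ and $D_\v^2u=\v^TD^2u\,\v$. The gradient gives the player's strategy. A maximizing direction $\v$ tells the adversary how to split the experts into two groups, one of which is then advanced on the toss of a fair coin. By symmetry one may work in the ordered sector $x_1\geq\cdots\geq x_n$, where $\v$ is called a rank direction.

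For at most five experts, one rank direction is optimal in the whole sector. For $n\leq4$ it is the COMB direction $1010\cdots$ of Gravin, Peres and Sivan~\cite{GPS,BEZgeo,BEZfin}. For $n=5$ it is $10100$. Following numerical work~\cite{chase,CDM}, this was proved by Calder and Drenska~\cite{CD1,CD2}, and independently for geometric stopping by Bayraktar, Ekren and Kolliopoulos~\cite{BEK}. The solutions are explicit and $C^2$ in all these cases. Calder and Drenska~\cite{CD3} then showed that no single rank direction is optimal throughout the sector when $n\geq6$, and that the value is $C^{1,1}$ for every $n$. They left open what the optimal adversary is, and whether the value is $C^2$. Their result is compatible with two or three directions being enough for every $n$, and it does not provide a Hessian even at the state where the game begins.

The obstacle to regularity is that each control acts along a single line. For example, $\frac12x_1^2+g(x_2)$ is a convex solution of $\max(w_{11},w_{22})=1$ for any $g$ with $0\leq g''\leq1$. No local theory can therefore make the Hessian continuous without further structure.

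In this paper we show that permutation symmetry provides such structure at the origin and along the line $\R e_1$, where all experts but the first are tied. This identifies the optimal opening for every $n$, and reduces the optimal adversary on that line to a one-variable minimization. As the first expert pulls ahead, the size of its group takes every value from $\lfloor n/2\rfloor$ down to $2$. Hence the number of directions that an optimal adversary needs grows at least linearly in $n$. For $n\geq6$ this contains the nonexistence theorems of~\cite{CD3}, with a proof that uses neither the five-expert solution nor any computer assisted step.

The proof starts from the observation that second differences of the value are supermartingales along an optimal process. This is the probabilistic form of the first step in the theorem of Evans and Krylov~\cite{evans,krylov}, whose second step is a Harnack inequality that fails here. We use instead that two experts who are separated for a long time must keep colliding, and that the local shape of the value is symmetric in these two experts at each collision. A bounded supermartingale converges, so the limiting shape has all these symmetries at once. Deriving Liouville theorems from martingale convergence is classical, and our use of collisions is in the spirit of coupling by reflection~\cite{LR}. The form that a Hessian at the origin must take, if there is one, was already noted in~\cite[Remark~5.6]{CD3}.

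Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} introduces optimal martingales and tangent functions. Section~\ref{sec:liouville} proves the Liouville theorem, Section~\ref{sec:continuity} turns it into continuity of the Hessian, and Section~\ref{sec:proofs} deduces the main theorems.

\section{Main results}\label{sec:main}

Let $n\geq4$. To treat the two problems together, we let $(F,f)$ denote either
\begin{equation}\label{eq:Ff}
 F=u,\quad f=2(u-\phi),\qquad\text{or}\qquad F=U(1,\cdot),\quad f=F-x\cdot\nabla F.
\end{equation}
In the second case $f=2\partial_\tau U(1,\cdot)$, and other horizons follow from the scaling $U(\tau,x)=\sqrt\tau\,U(1,x/\sqrt\tau)$. In both cases $f$ is continuous and positive (Lemma~\ref{lem:basic}), and the equation reads $\max_\v D_\v^2F=f$.

A direction $\v$ is \emph{optimal} at a point of twice differentiability if $D_\v^2F=f$ there. The directions $\v$ and $\one-\v$ describe the same split, so we take $v_1=1$ and call the number $|\v|$ of ones the \emph{size} of $\v$. In the ordered sector this is the size of the leader's group.

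\begin{theorem}[Splits of every size]\label{thm:sizes}
For each integer $m$ with $2\leq m\leq n/2$ there are a nonempty open subset $O_m$ of the ordered sector and a constant $c>0$ such that
\[
 D_\v^2F\leq f-c\quad\text{almost everywhere in }O_m,\qquad\text{whenever }|\v|\neq m.
\]
Consequently, a family of rank directions that contains an optimal direction at almost every point of the sector has at least $\lfloor n/2\rfloor-1$ members.
\end{theorem}

The bound is attained for $n=4$ and $n=5$. Randomizing does not help, since every direction of the wrong size loses a definite amount on $O_m$. This loss is visible at leading order in the discrete game. Let $V_T(x)$ be the minimax regret of the $T$-round game with initial regrets $x$. A \emph{fair-split adversary} chooses a direction $\v$ in each round, in any way that depends on the past, and advances $\v$ or $\one-\v$ with equal probability.

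\begin{corollary}[The discrete game]\label{cor:discrete}
For $2\leq m\leq n/2$ there are $x\in\R^n$ and $c>0$ with the following property for all large $T$. Starting from $\sqrt T\,x$, a fair-split adversary that never forms groups of sizes $m$ and $n-m$ inflicts expected regret at most $V_T(\sqrt T\,x)-c\sqrt T$.
\end{corollary}

Theorem~\ref{thm:sizes} comes from two regularity results. We say that $D^2F$ is \emph{continuous at $x_0$} if $F$ is twice differentiable at $x_0$, and $D^2F(x)\to D^2F(x_0)$ as $x\to x_0$ through the points where the Hessian exists.

\begin{theorem}[The optimal opening]\label{thm:origin}
The Hessian of $F$ is continuous at the origin, and
\begin{equation}\label{eq:origin}
 D^2F(0)=\frac{n\,f(0)}{\lfloor n^2/4\rfloor}\Bigl(I-\frac1n\one\one^T\Bigr).
\end{equation}
The optimal directions at the origin are those of size $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$, and no other direction is optimal anywhere in a neighborhood of the origin.
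\end{theorem}

Thus the balanced splits used by Kobzar, Kohn and Wang~\cite{KKW} to prove lower bounds are exactly the optimal moves at the start of the game. The theorem also determines the player's strategy to first order. Near the origin, $\nabla F$ agrees up to $o(|x|)$ with exponential weights at the learning rate $n^2f(0)/\lfloor n^2/4\rfloor$.

For $h\in\R^n$, let $\bar h$ be the mean of $h_2,\dots,h_n$, and write
\[
 y(h)=h_1-\bar h,\qquad z(h)=(0,h_2-\bar h,\dots,h_n-\bar h).
\]
For $0\leq\rho<1$ define
\begin{equation}\label{eq:lambda}
 \lambda(\rho)=\frac{\rho}{n-1}+\min_{2\leq m\leq n-1}\Bigl(\frac1{n-m}+\frac{1-\rho}{m-1}\Bigr),\qquad
 Q_\rho=\frac12\bigl(\rho\,y^2+\lambda(\rho)\,|z|^2\bigr),
\end{equation}
where the minimum is over integers.

\begin{theorem}[One expert against a tied field]\label{thm:axis}
The function $G(s)=F(se_1)$ is twice differentiable at every $s\in\R$, and
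\[
 \rho(s):=\frac{G''(s)}{f(se_1)}\in[0,1].
\]
If $\rho(s)<1$, then $D^2F$ is continuous at $se_1$, where it equals $f(se_1)\,D^2Q_{\rho(s)}$. The optimal directions at $se_1$ are then exactly those whose size attains the minimum in \eqref{eq:lambda} for $\rho=\rho(s)$.
\end{theorem}

The remaining case $\rho(s)=1$ says that separating the first expert from all the others attains the maximum. When $\rho<1$, the optimal size is obtained by rounding, up or down, the solution of
\begin{equation}\label{eq:rule}
 \frac{m-1}{n-m}=\sqrt{1-\rho}.
\end{equation}
We will show that $\rho$ takes every value between $\rho(0)=(n-1)/\lfloor n^2/4\rfloor$ and $1$.

\begin{remark}[Agreement with known formulas]
For $n=5$, \eqref{eq:origin} gives the coefficient $\frac53u(0)$ under geometric stopping and $\frac56U(1,0)$ for the finite horizon, as do the explicit solutions~\cite{CD1,CD2}. As $\rho\uparrow1$ we have $\lambda(\rho)\to\frac1{n-1}+\frac1{n-2}$. This matches the Hessian of the one-leader profile computed in~\cite[Remark~4.4]{CD3}.
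\end{remark}

\begin{remark}[What is not claimed]
We do not prove that $F$ is $C^2$ everywhere, and that problem remains open for $n\geq6$. We do not compute the function $\rho$. Off the line $\R e_1$, our results fix the size of an optimal split near that line but not its members. We do not know whether the number of directions needed grows faster than linearly.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

This section recalls what we need from~\cite{CD3} and sets up the blow-up argument. For standard facts about continuous martingales we refer to~\cite{RY}.

\subsection{The value functions}

Let $X^\alpha_t=x+\int_0^t\alpha_s\,dB_s$, where $B$ is a scalar Brownian motion and $\alpha$ is a progressively measurable control with values in $\{0,1\}^n$. Then
\begin{equation}\label{eq:control}
 u(x)=\sup_\alpha\E\int_0^\infty e^{-t}\phi(X^\alpha_t)\,dt,\qquad U(\tau,x)=\sup_\alpha\E\,\phi(X^\alpha_\tau);
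\end{equation}
see~\cite[Remark~2.12 and \S6.1]{CD3}. The function $F$ is convex, Lipschitz and permutation invariant, and $F(x+a\one)=F(x)+a$. By~\cite[Proposition~3.2, Lemma~6.2 and Remark~6.4]{CD3}, $F\in C^{1,1}_{\rm loc}$ and
\begin{equation}\label{eq:ineq}
 D_\v^2F\leq f\quad\text{almost everywhere, for every }\v.
\end{equation}
By~\cite[Corollary~3.5]{CD3}, $u-\phi$ is positive and bounded, and
\begin{equation}\label{eq:tail}
 u(se_1)-s\leq Ce^{-\sqrt2\,s}\qquad(s\geq0).
\end{equation}
We also use an elementary identity. If $A$ is symmetric and $A\one=0$, then the average of $\v^TA\v$ over all binary vectors with $m$ ones is
\begin{equation}\label{eq:average}
 \frac{m(n-m)}{n(n-1)}\tr A.
\end{equation}

\begin{lemma}\label{lem:basic}
The function $f$ is continuous, positive and bounded, and $\nabla F$ is Lipschitz.
\end{lemma}

\begin{proof}
The statements about $f$ have been recalled for $F=u$. For $F=U(1,\cdot)$, convexity gives $f\leq F(0)$. The function $t\mapsto tF(x/t)=U(t^2,x)$ is convex, tends to $\phi(x)$ as $t\downarrow0$, and has derivative $f(x)$ at $t=1$. Hence $f\geq F-\phi$. This is positive, as one sees from a constant control that separates the two leaders. Finally, \eqref{eq:ineq} and \eqref{eq:average} with $m=1$ give $\tr D^2F\leq nf$, which bounds the Hessian of the convex function $F$.
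\end{proof}

From now on we restrict all functions to $\mathcal V=\one^\perp$, and replace directions and processes by their orthogonal projections on $\mathcal V$, keeping the same names. This changes neither $D_\v^2F$ nor the expectations in \eqref{eq:control}. Complementary directions now differ only by a sign.

We put
\[
 F_t=e^{-t}u,\quad\psi_t=e^{-t}\phi\qquad\text{or}\qquad F_t=U(1-t,\cdot),\quad\psi_t=0,
\]
with $t\geq0$ in the first case and $0\leq t\leq1$ in the second. In both cases $F_t$ and $\psi_t$ are convex and $\psi_t$ is $1$-Lipschitz. For $t<1$ we have
\begin{equation}\label{eq:scale}
 F_t(x)=b_t\,F(c_tx),
\end{equation}
where $b$ and $c$ are smooth scalar functions with $b_0=c_0=1$. Moreover $\partial_tF_t+\psi_t=-f/2$ at $t=0$, and \eqref{eq:ineq} gives
\begin{equation}\label{eq:super}
 \partial_tF_t+\tfrac12D_\v^2F_t+\psi_t\leq0\quad\text{almost everywhere, for every }\v.
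\end{equation}

\subsection{Optimal martingales}

A continuous $\mathcal V$-valued martingale $X$ with a deterministic starting point is \emph{admissible} if
\[
 d\langle X\rangle_t=\sum_\v\theta_\v(t)\,\v\v^T\,dt
\]
for some progressively measurable probability weights $\theta_\v(t)$. We say that $X$ \emph{uses} $\v$ if $\theta_\v$ is not almost everywhere zero in time and probability. If $X$ is admissible, so is $X+h$ for $h\in\mathcal V$.

\begin{lemma}\label{lem:mart}
\begin{enumerate}
\item[(i)] The laws of admissible martingales with starting points in a compact set form a weakly compact family. Their moments of every order are uniformly bounded on bounded time intervals.
\item[(ii)] For admissible $X$, the process $F_t(X_t)+\int_0^t\psi_s(X_s)\,ds$ is a supermartingale.
\item[(iii)] From every starting point there is an admissible $X$ for which this process is a martingale. We call such an $X$ optimal.
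\end{enumerate}
\end{lemma}

\begin{proof}
The covariance is bounded, so the Burkholder--Davis--Gundy inequality gives the moment bounds and tightness. By convex separation, a continuous martingale is admissible if and only if $X_t^TAX_t-t\max_\v\v^TA\v$ is a supermartingale for every symmetric $A$. These conditions pass to weak limits, which proves (i).

For (ii), mollify \eqref{eq:super} in space, apply It\^o's formula, and remove the mollification.

For (iii), take a weak limit of a maximizing sequence in \eqref{eq:control}. By the moment bounds the limit attains the supremum. The supermartingale in (ii) then has constant expectation, so it is a martingale.
\end{proof}

\subsection{Tangent functions}

Let $\Gamma$ be the group of permutations of the experts $2,\dots,n$. Let $p$ be the projection of $e_1$, and let $E=\{h\in\mathcal V:h_1=0\}$. Every $h\in\mathcal V$ has the orthogonal decomposition $h=y(h)\,p+z(h)$. The spaces $\R p$ and $E$ are inequivalent irreducible representations of $\Gamma$. Hence the only $\Gamma$-invariant subspaces are $0$, $\R p$, $E$ and $\mathcal V$, and the $\Gamma$-invariant quadratic forms are the combinations of $y^2$ and $|z|^2$.

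\begin{lemma}\label{lem:forms}
Let $0\leq\rho<1$ and $Q=\frac12(\rho y^2+\lambda|z|^2)$. Then $\max_\v D_\v^2Q=1$ if and only if $Q=Q_\rho$. In that case the maximizing directions, which we call tight, are those whose size attains the minimum in \eqref{eq:lambda}. Each of them has $y(\v)\neq0$ and $z(\v)\neq0$, and together they span $\mathcal V$.
\end{lemma}

\begin{proof}
A direction of size $m$ has
\[
 y(\v)=\frac{n-m}{n-1},\qquad|z(\v)|^2=\frac{(m-1)(n-m)}{n-1}.
\]
The sizes $1$ and $n$ give $D_\v^2Q=\rho$ and $D_\v^2Q=0$, which are less than $1$. For the other sizes, $D_\v^2Q\leq1$ is equivalent to
\[
 \lambda\leq\frac{(n-1)^2-\rho(n-m)^2}{(n-1)(m-1)(n-m)}=\frac\rho{n-1}+\frac1{n-m}+\frac{1-\rho}{m-1},
\]
and the cases of equality correspond. The span of the tight directions is $\Gamma$-invariant and lies in neither $\R p$ nor $E$, so it is $\mathcal V$.
\end{proof}

Fix $x_0\in\R p$. By Lemma~\ref{lem:basic}, every sequence $r_j\downarrow0$ has a subsequence along which
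\[
 w_j(h)=\frac{F(x_0+r_jh)-F(x_0)-r_j\nabla F(x_0)\cdot h}{r_j^2\,f(x_0)}
\]
converges in $C^1_{\rm loc}$. We call the limit $w$ a \emph{tangent function} at $x_0$.

\begin{lemma}\label{lem:tangent}
A tangent function $w$ has the following properties.
\begin{enumerate}
\item[(T1)] It is convex and $\Gamma$-invariant, its gradient is Lipschitz, and $w(0)=0$, $\nabla w(0)=0$.
\item[(T2)] For every $\v$ we have $D_\v^2w\leq1$ almost everywhere.
\item[(T3)] From every $\xi\in\mathcal V$ there is an admissible $Y$ with $\E w(Y_s)=w(\xi)+s/2$ for all $s\geq0$.
\end{enumerate}
More precisely, if $X^j$ is optimal from $x_j$ and $(x_j-x_0)/r_j\to\xi$, then every weak limit of $Y^j_s=(X^j_{r_j^2s}-x_0)/r_j$ is as in (T3).
\end{lemma}

\begin{proof}
Properties (T1) and (T2) are inherited from $F$. The processes $Y^j$ are admissible. For small $t$, the functions $\partial_tF_t$ and $\psi_t$ are continuous in $(t,x)$ and grow at most linearly in $x$. Optimality of $X^j$ therefore gives, for $t=r_j^2s$,
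\[
 F(x_j)=\E\Bigl[F_t(X^j_t)+\int_0^t\psi_{t'}(X^j_{t'})\,dt'\Bigr]=\E F(X^j_t)-\frac t2f(x_0)+o(r_j^2).
\]
Since $\E X^j_t=x_j$, this says that $\E w_j(Y^j_s)=w_j(Y^j_0)+s/2+o(1)$. The $w_j$ have uniform quadratic growth, so Lemma~\ref{lem:mart}(i) allows us to pass to the limit.
\end{proof}

\section{A Liouville theorem}\label{sec:liouville}

This section classifies tangent functions. We follow the local shape of $w$ along a process as in (T3), show that it converges to one of two types, and then carry the limiting shape back to the starting point.

\begin{theorem}\label{thm:liouville}
Suppose that $w$ satisfies (T1)--(T3). Then either $D_p^2w\equiv1$, or $w=Q_\rho$ for some $\rho\in[0,1)$.
\end{theorem}

For a $C^1$ function $W$ on $\mathcal V$, write
\[
 W^\xi(h)=W(\xi+h)-W(\xi)-\nabla W(\xi)\cdot h.
\]
Let $\Lambda$ be the Lipschitz constant of $\nabla w$. Let $\mathcal C$ be the set of convex functions $W$ with $W(0)=0$ and $\nabla W(0)=0$ that have a $\Lambda$-Lipschitz gradient and satisfy (T2). This set is compact and metrizable for $C^1_{\rm loc}$ convergence, and $(W,\xi)\mapsto W^\xi$ is a continuous map from $\mathcal C\times\mathcal V$ to $\mathcal C$. Every $W\in\mathcal C$ satisfies $W\geq0$ and $W(s\v)\leq s^2/2$.

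\subsection{The limiting shape}

Fix a starting point and a process $X$ as in (T3). Let $\F_t$ be its filtration and put $W_t=w^{X_t}\in\mathcal C$.

\begin{lemma}\label{lem:limit}
Almost surely, $W_t$ converges in $\mathcal C$ to a limit $W$ as $t\to\infty$. For all $t$ and $h$,
\begin{equation}\label{eq:back}
 W_t(h)\geq\E[W(h)\mid\F_t].
\end{equation}
\end{lemma}

\begin{proof}
By (T2), mollification and It\^o's formula, $w(X_t+h)-t/2$ is a supermartingale for every $h$. By (T3) it is a martingale when $h=0$. Hence $w(X_t+h)-w(X_t)$ is a supermartingale.

Take $h=\eps\xi$, divide by $\eps$, and let $\eps\downarrow0$. The convergence is uniform, so $\xi\cdot\nabla w(X_t)$ is a supermartingale for every $\xi$. Using both $\xi$ and $-\xi$, we see that $\nabla w(X_t)$ is a martingale.

It follows that $W_t(h)$ is a supermartingale with values in $[0,\Lambda|h|^2/2]$. It converges almost surely for all $h$ in a countable dense set, and its limit satisfies \eqref{eq:back}. Compactness of $\mathcal C$ completes the proof.
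\end{proof}

\begin{lemma}\label{lem:types}
Almost surely, one of the following holds:
\begin{enumerate}
\item[(A)] $W(sp)=s^2/2$ for all $s\in\R$;
\item[(B)] $W=Q_\rho$ for some, possibly random, $\rho\in[0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality $W^\xi=W$ means that $\nabla W(\xi+h)=\nabla W(\xi)+\nabla W(h)$ for all $h$. The vectors $\xi$ with this property form a closed subgroup of $\mathcal V$. Its connected component of the origin is a linear subspace, which we denote by $L(W)$. On $L(W)$ the gradient is additive and continuous, so $W$ is a quadratic form there.

Let $N$ be the event that $z(X_t)$ converges as $t\to\infty$. We first claim that, almost surely,
\begin{equation}\label{eq:claim}
 L(W)\text{ contains a direction }\v\text{ with }W(\v)=\tfrac12,\text{ and on }N\text{ one can take }\v=p.
\end{equation}
Choose $t_j\to\infty$ such that the triples
\[
 \bigl(W_{t_j},\ \P(N\mid\F_{t_j}),\ (X_{t_j+s}-X_{t_j})_{s\geq0}\bigr)
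\]
converge in law to a triple $(W',\eta,Y)$. Then $(W',\eta)$ has the law of $(W,1_N)$.

The first two entries of each triple are $\F_{t_j}$-measurable, and $\E[W_t(X_{t+1}-X_t)\mid\F_t]=1/2$. Hence, for almost every value of $(W',\eta)$, the conditional law of $Y$ is admissible and gives $W'(Y_1)$ the mean $1/2$. We have $W_{t+s}=(W_t)^{X_{t+s}-X_t}$, and both $W_t$ and $W_{t+s}$ tend to $W$. Therefore $(W')^{Y_s}=W'$ for all $s$. Since $Y$ is continuous and starts at $0$, it stays in $L(W')$. By the definition of $N$, we also have $z(Y)\equiv0$ when $\eta=1$.

Now condition on $(W',\eta)$. Every direction used by $Y$ lies in $L(W')$, and it lies in $\R p$ if $\eta=1$. Since $W'$ is quadratic on $L(W')$,
\[
 \frac12=\E W'(Y_1)=\E\int_0^1\sum_\v\theta_\v(s)\,W'(\v)\,ds.
\]
As $W'(\v)\leq1/2$ for all $\v$, some direction used by $Y$ has $W'(\v)=1/2$. The only nonzero directions in $\R p$ are $\pm p$. This proves \eqref{eq:claim}.

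If $\v=\pm p$ in \eqref{eq:claim}, then (A) holds. This covers the event $N$.

Outside $N$, call two indices $i,k\geq2$ equivalent if the difference of the coordinates $X^i_t-X^k_t$ converges. There are at least two equivalence classes. Almost surely, a continuous martingale that does not converge vanishes at arbitrarily large times. When $X^i_t=X^k_t$, the function $W_t$ is invariant under the transposition $(i\,k)$. Hence $W$ is invariant under every transposition of two inequivalent indices. These transpositions are the edges of a connected graph on $\{2,\dots,n\}$, so they generate $\Gamma$.

Thus $W$ and $L(W)$ are $\Gamma$-invariant. If $\v\neq\pm p$ in \eqref{eq:claim}, then $y(\v)\neq0$ and $z(\v)\neq0$, so $L(W)=\mathcal V$. In this case $W=\frac12(\rho y^2+\lambda|z|^2)$ with $0\leq\rho\leq1$, and $\max_\v D_\v^2W=1$. If $\rho=1$ then (A) holds, and otherwise Lemma~\ref{lem:forms} gives (B).
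\end{proof}

\subsection{Proof of the Liouville theorem}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Choose a process as in (T3) from each starting point $x$. Suppose first that (A) holds almost surely for every $x$. Then \eqref{eq:back} at $t=0$ gives $w^x(sp)\geq s^2/2$, and (T2) gives the reverse inequality. Hence $D_p^2w\equiv1$.

Suppose now that (B) has positive probability for some starting point. We will use the following consequence of \eqref{eq:back}. Let $S$ be a subspace and let $\chi$ be a deterministic continuous function on $S$.
\begin{itemize}
\item[$(*)$] If $W\geq\chi$ on $S$ with positive probability, then for every $\eps\in(0,1)$ there is a point $x$ such that $w^x\geq(1-\eps)\chi$ on $S$.
\end{itemize}
Indeed, by L\'evy's zero-one law, the conditional probability of this event given $\F_t$ exceeds $1-\eps$ with positive probability when $t$ is large. Since $W\geq0$, we may take $x=X_t$ for such an outcome, applying \eqref{eq:back} on a countable dense subset of $S$.

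Let $\rho<1$ be in the support of the law of the parameter in (B). For every $\eps>0$, we have $W\geq Q_\rho-\eps|\cdot|^2$ with positive probability. By $(*)$,
\[
 \liminf_{|h|\to\infty}\frac{w(h)-Q_\rho(h)}{|h|^2}\geq0.
\]
Let $w_\infty$ be any subsequential limit of $R^{-2}w(R\,\cdot)$ as $R\to\infty$. Then $w_\infty-Q_\rho$ is nonnegative. By (T2) it is concave along every line in a tight direction. A nonnegative concave function on $\R$ is constant, and the tight directions span $\mathcal V$. Since $w_\infty(0)=0$, we obtain $w_\infty=Q_\rho$. Hence
\begin{equation}\label{eq:infinity}
 w(h)=Q_\rho(h)+o(|h|^2)\qquad\text{as }|h|\to\infty.
\end{equation}

This expansion determines $\rho$. Therefore, from any starting point, (B) almost surely occurs only with this value of $\rho$. The event (A) has probability zero from every starting point. Otherwise $(*)$ would give, for each $\eps$, a point $x$ with $w^x(sp)\geq(1-\eps)s^2/2$ for all $s$, which contradicts \eqref{eq:infinity} because $\rho<1$.

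We conclude that $W=Q_\rho$ almost surely from every starting point. By \eqref{eq:back}, $w^x\geq Q_\rho$ for all $x$, which means that $w-Q_\rho$ is convex. Its Hessian is nonnegative, and by (T2) the associated quadratic form vanishes on the tight directions. These span $\mathcal V$, so $w-Q_\rho$ is affine, and it is zero by (T1).
\end{proof}

\section{Continuity of the Hessian}\label{sec:continuity}

A quadratic tangent function controls the Hessian only on average. To control it pointwise, we consider the directions in which the curvature of $F$ falls furthest below that of the tangent function. We show that these directions form a $\Gamma$-invariant subspace along which the optimal process cannot move. Lemma~\ref{lem:forms} leaves no room for such a subspace.

\begin{proposition}\label{prop:continuity}
Let $x_0\in\R p$, and suppose that $Q_\rho$ is a tangent function at $x_0$ for some $\rho<1$. Then $D^2F$ is continuous at $x_0$, and $D^2F(x_0)=f(x_0)\,D^2Q_\rho$.
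\end{proposition}

\begin{proof}
Let $r_j\downarrow0$ be the scales that produce $Q_\rho$, and put $Q=f(x_0)Q_\rho$. Let $\mu$ be the infimum of the numbers $c\geq0$ for which $F-Q+\frac c2|x|^2$ is convex in some neighborhood of $x_0$.

It suffices to prove that $\mu=0$. Indeed, for every $\eps>0$ the matrix $D^2F-D^2Q+\eps I$ is then nonnegative near $x_0$. By \eqref{eq:ineq}, its quadratic form on a tight direction $\v$ is at most $f-f(x_0)+\eps|\v\cdot\v|$. The tight directions span $\mathcal V$, so the matrix is $O(\eps)$ almost everywhere in a small enough neighborhood of $x_0$. This gives the proposition.

Suppose that $\mu>0$, and write
\[
 \widetilde F_t=F_t-Q+\frac\mu2|x|^2,\qquad
 \Delta_hg(x)=\frac{g(x+h)+g(x-h)-2g(x)}{|h|^2}.
\]
Call a subspace \emph{flat} if it is spanned by unit vectors $\xi_1,\dots,\xi_d$ for which there are points $x_j\to x_0$ and nonzero vectors $h_{j,a}\to0$ with
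\[
 \frac{h_{j,a}}{|h_{j,a}|}\to\xi_a,\qquad\Delta_{h_{j,a}}\widetilde F_0(x_j)\to0\qquad(1\leq a\leq d).
\]
By the definition of $\mu$ there is a nonzero flat subspace. Let $L$ be one of maximal dimension.

Replace the data $(x_j,h_{j,a})$ by a subsequence that converges quickly relative to $r_j$. We can then choose $\eps_j\downarrow0$ such that
\begin{equation}\label{eq:data}
 |x_j-x_0|+\max_a|h_{j,a}|\leq\eps_jr_j,\qquad\Delta_{h_{j,a}}\widetilde F_0(x_j)\leq\eps_j.
\end{equation}
By \eqref{eq:scale} and the definition of $\mu$, we may also arrange that
\[
 \widehat F_t=\widetilde F_t+\frac{\eps_j}2|x|^2
\]
is convex on the ball $B(x_0,2\sqrt{r_j})$ for $0\leq t\leq r_j^2$.

Let $X^j$ be optimal from $x_j$. Along a subsequence, the rescaled processes $Y^j$ of Lemma~\ref{lem:tangent} converge in law to an admissible $Y$ with $Y_0=0$ and $\E Q_\rho(Y_s)=s/2$. Thus $Y$ uses only tight directions. By Lemma~\ref{lem:forms},
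\begin{equation}\label{eq:moves}
 \E\,y(Y_1)^2>0\qquad\text{and}\qquad\E|z(Y_1)|^2>0.
\end{equation}
Let $\sigma_j$ be the minimum of $r_j^2$ and the exit time of $X^j$ from $B(x_0,\sqrt{r_j})$. Then $\P(\sigma_j=r_j^2)\to1$.

\medskip
\emph{Flatness persists.} Fix $a$, and abbreviate $h=h_{j,a}$ and $X=X^j$. By Lemma~\ref{lem:mart}, the processes
\[
 S^\pm_t=F_t(X_t\pm h)-F_t(X_t)+\int_0^t\bigl(\psi_s(X_s\pm h)-\psi_s(X_s)\bigr)\,ds
\]
are supermartingales. Adding them and using the convexity of $\psi_s$, we see that
\[
 Z_t=\Delta_h\widehat F_t(X_t)
\]
is a supermartingale. It is nonnegative up to time $\sigma_j$, and $Z_0\leq2\eps_j$ by \eqref{eq:data}. Hence
\begin{equation}\label{eq:persist}
 \E Z_{t\wedge\sigma_j}\leq2\eps_j,\qquad\P\Bigl(\sup_{t\leq\sigma_j}Z_t>\sqrt{\eps_j}\Bigr)\leq2\sqrt{\eps_j}.
\end{equation}

\medskip
\emph{The subspace $L$ is $\Gamma$-invariant.} Call two indices $i,k\geq2$ equivalent if the corresponding coordinates of $Y$ agree on $[0,1]$ almost surely. By \eqref{eq:moves} there are at least two classes. Let $i$ and $k$ be inequivalent, and let $\pi=(i\,k)$.

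The difference of these two coordinates is a continuous martingale that starts at zero and is not identically zero. It therefore takes both signs on $[0,1]$ with positive probability. This is an open condition on paths. Hence, with probability bounded away from zero, $X^j$ visits the hyperplane $\{x_i=x_k\}$ before time $\sigma_j$.

Combining this with \eqref{eq:persist}, we find times $t_j\to0$ and points $x_j'\to x_0$ fixed by $\pi$ such that $\Delta_{h_{j,a}}\widetilde F_{t_j}(x_j')\to0$ for every $a$. By symmetry, the same holds with $\pi h_{j,a}$ in place of $h_{j,a}$. By \eqref{eq:scale} and the bound on $D^2F$, we may replace $t_j$ by $0$ after multiplying the points and the increments by $c_{t_j}\to1$. Thus $L+\pi L$ is flat, and maximality gives $\pi L=L$. As in Lemma~\ref{lem:types}, these transpositions generate $\Gamma$.

\medskip
\emph{The process does not move along $L$.} Fix $a$ again, and put
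\[
 g_t(x)=\frac{\widehat F_t(x+h)-\widehat F_t(x)}{|h|}.
\]
Let $\Lambda'$ be a Lipschitz constant for all the gradients $\nabla\widehat F_t$. For $t\leq\sigma_j$, the function $\chi=(\widehat F_t)^{X_t}$ is nonnegative on the ball of radius $2|h|$. Therefore
\[
 0\leq\chi\bigl(h-\nabla\chi(h)/\Lambda'\bigr)\leq\chi(h)-\frac{|\nabla\chi(h)|^2}{2\Lambda'}.
\]
Since $\nabla\chi(h)=|h|\,\nabla g_t(X_t)$ and $\chi(h)\leq\chi(h)+\chi(-h)=|h|^2Z_t$, we obtain
\begin{equation}\label{eq:coercive}
 |\nabla g_t(X_t)|^2\leq2\Lambda'Z_t.
\end{equation}

The function $g$ is $C^{1,1}$ in space and $C^1$ in time. By mollification and It\^o's formula, $g_t(X_t)$ is a semimartingale with martingale part $\int\nabla g_s(X_s)\cdot dX_s$. By \eqref{eq:persist} and \eqref{eq:coercive}, this part has $L^2$ norm at most $C\sqrt{\eps_j}\,r_j$ at time $\sigma_j$.

We next bound the part of finite variation. Let $A^\pm$ be the increasing processes in the Doob--Meyer decompositions of $S^\pm$. Convexity gives $S^++S^-\geq0$, and $S_0^++S_0^-\leq C|h|^2$. Hence $\E A^+_t\leq C|h|^2$. The quadratic terms in $\widehat F_t$ contribute to $g$ only an affine function of $x$, which adds no drift. The finite variation part of $g_t(X_t)$ is therefore
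\[
 -\frac1{|h|}\Bigl(A_t^++\int_0^t\bigl(\psi_s(X_s+h)-\psi_s(X_s)\bigr)\,ds\Bigr).
\]
At time $\sigma_j$ its $L^1$ norm is at most $C|h|+r_j^2$. By \eqref{eq:data}, we conclude that
\begin{equation}\label{eq:conserved}
 \E\bigl|g_{\sigma_j}(X_{\sigma_j})-g_0(x_j)\bigr|=o(r_j).
\end{equation}

For $t\leq r_j^2$ and $x$ near $x_0$, we have $g_t(x)=\frac h{|h|}\cdot\nabla\widehat F_0(x)+o(r_j)$ uniformly. Since $Q_\rho$ is the tangent function along the scales $r_j$,
\[
 \frac{\nabla\widehat F_0(x_0+r_j\xi)-\nabla\widehat F_0(x_0)}{r_j}\longrightarrow\mu\,\xi\qquad\text{locally uniformly in }\xi.
\]
Dividing \eqref{eq:conserved} by $r_j$ and passing to the limit gives $\mu\,\xi_a\cdot Y_1=0$ almost surely. Hence $Y_1$ is orthogonal to $L$.

A nonzero $\Gamma$-invariant subspace contains $\R p$ or $E$. This contradicts \eqref{eq:moves}, so $\mu=0$.
\end{proof}

\section{Splits of every size}\label{sec:proofs}

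We now prove the results of Section~\ref{sec:main}. The restrictions of $F$ to $\R e_1$ and to $\R p$ differ by a linear function, so they have the same second derivative.

\subsection{The axis and the origin}

\begin{proof}[Proof of Theorem~\ref{thm:axis}]
Let $x_0=sp$. Suppose that some tangent function at $x_0$ is $Q_\rho$ with $\rho<1$. Then Proposition~\ref{prop:continuity} shows that $D^2F$ is continuous at $x_0$ and that $G''(s)=\rho f(x_0)$. Lemma~\ref{lem:forms} identifies the optimal directions.

Otherwise, by Theorem~\ref{thm:liouville}, every tangent function at $x_0$ satisfies $D_p^2w\equiv1$. As $\nabla w(0)=0$, this gives $p\cdot\nabla w(\pm p)=\pm1$. Every sequence of scales has a subsequence that produces a tangent function, so
\[
 \lim_{r\to0}\frac{G'(s+r)-G'(s)}r=f(x_0).
\]
Thus $G''(s)$ exists and $\rho(s)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:origin}]
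A tangent function $w$ at the origin is invariant under all permutations. Extend it to $\R^n$ as a constant along $\one$. If $D_{e_1}^2w\equiv1$, then $D_{e_i}^2w\equiv1$ for every $i$, so $\tr D^2w=n$. By \eqref{eq:average}, the average of $D_\v^2w$ over the vectors with two ones is then $2(n-2)/(n-1)$. This exceeds $1$ because $n\geq4$, which contradicts (T2).

By Theorem~\ref{thm:liouville} we have $w=Q_\rho$ with $\rho<1$, and Proposition~\ref{prop:continuity} shows that $D^2F$ is continuous at the origin. Symmetry and $D^2F(0)\one=0$ give $D^2F(0)=\gamma(I-\frac1n\one\one^T)$ for some $\gamma\geq0$. A direction of size $m$ then has $D_\v^2F(0)=\gamma\,m(n-m)/n$. The maximum over $m$ equals $f(0)$, which gives \eqref{eq:origin} and the optimal sizes. The other directions remain nonoptimal near the origin by continuity.
\end{proof}

\subsection{The range of \texorpdfstring{$\rho$}{rho}}

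\begin{lemma}\label{lem:range}
We have $\rho(0)=(n-1)/\lfloor n^2/4\rfloor$, and $\rho$ takes every value in $[\rho(0),1)$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
The value at $0$ follows from \eqref{eq:origin}. Fix $\rho_*\in(\rho(0),1)$. We claim that $\rho(s_1)>\rho_*$ for some $s_1>0$. Suppose instead that $\rho\leq\rho_*$ on $[0,\infty)$, and let $g(s)=G(s)-s$. This function is positive, convex and Lipschitz on $[0,\infty)$.

Consider first geometric stopping, and put $\kappa=\sqrt{2\rho_*}<\sqrt2$. Then $g''\leq\kappa^2g$, so $k=g'+\kappa g$ satisfies $k'\leq\kappa k$. If $k$ were negative somewhere, it would tend to $-\infty$, although $k\geq g'$ is bounded below. Hence $k\geq0$, and $g(s)\geq g(0)e^{-\kappa s}$. This contradicts \eqref{eq:tail}.

For the finite horizon, write $f(s)=f(se_1)=g(s)-sg'(s)$. Then $f'=-s\rho f\geq-s\rho_*f$, so
\begin{equation}\label{eq:slow}
 f(s)\geq f(0)\,e^{-\rho_*s^2/2}.
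\end{equation}
On the other hand, let $X$ be a controlled process started at $se_1$, with $s\geq1$. Each difference $X^i-X^1$ with $i\geq2$ starts at $-s$, and its quadratic variation grows at rate at most one. Using $\phi(x)\leq x_1+\sum_{i\geq2}e^{s(x_i-x_1)}$ in \eqref{eq:control}, we get $g(s)\leq(n-1)e^{-s^2/2}$. Convexity gives $-g'(s)\leq g(s-1)$. Hence $f(s)\leq Cs\,e^{-(s-1)^2/2}$ for $s\geq2$, which contradicts \eqref{eq:slow}. This proves the claim.

The function $G'(s)-\rho_*\int_0^sf(te_1)\,dt$ is differentiable everywhere, with derivative $(\rho(s)-\rho_*)f(se_1)$. This derivative is negative at $0$ and positive at $s_1$. By Darboux's theorem it vanishes at some point in between.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:sizes} and Corollary~\ref{cor:discrete}}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
Fix $2\leq m\leq n/2$, and let
\[
 \rho_m=1-\Bigl(\frac{m-1}{n-m}\Bigr)^2<1.
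\]
For $\rho=\rho_m$, the function $t\mapsto\frac1{n-t}+\frac{1-\rho}{t-1}$ is strictly convex on $(1,n)$, and its derivative vanishes at $t=m$. Hence $m$ is the unique minimizer in \eqref{eq:lambda}.

We next check that $\rho_m\geq\rho(0)$. Let $\ell=\lfloor n/2\rfloor$. Since $\rho_m$ decreases in $m$, it is enough to consider $m=\ell$. For even $n$ we have $1-\rho(0)=(\frac{\ell-1}{\ell})^2=1-\rho_\ell$. For odd $n$ we have
\[
 1-\rho(0)=\frac{\ell-1}{\ell+1}>\Bigl(\frac{\ell-1}{\ell+1}\Bigr)^2=1-\rho_\ell.
\]

By Lemma~\ref{lem:range} there is $s\geq0$ with $\rho(s)=\rho_m$. By Theorem~\ref{thm:axis}, the Hessian is continuous at $se_1$, and $D_\v^2F<f$ at that point for every direction with $|\v|\neq m$. Hence there is $c>0$ such that $D_\v^2F\leq f-c$ for all these directions, almost everywhere in a ball around $se_1$. The point $se_1$ lies in the closed ordered sector, so the intersection $O_m$ of this ball with the open sector is nonempty.

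A family as in the theorem must contain a direction of size $m$, for each of the $\lfloor n/2\rfloor-1$ values of $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
Take $F=U(1,\cdot)$ and $x\in O_m$. After a translation along $\one$ we may assume that $x\in\mathcal V$. By~\cite{DK}, $V_T(\sqrt T\,x)=\sqrt T\,U(1,x)+o(\sqrt T)$.

Against a fair-split adversary, every player gains $1/2$ per round in expectation. The expected regret is therefore $\E\phi(S_T)$, where $S$ starts at $\sqrt T\,x$ and has increments $\pm(\v-\frac12\one)$. Consider any sequence of such adversaries with $T\to\infty$, none of which forms groups of sizes $m$ and $n-m$. The projected and interpolated walks $T^{-1/2}S_{Tt}$ are tight. As in Lemma~\ref{lem:mart}(i), every limit $X$ is an admissible martingale that uses no direction of size $m$.

By Theorem~\ref{thm:sizes} and scaling, the directions of other sizes satisfy \eqref{eq:super} with right side $-c/2$ on a neighborhood of $(t,x)=(0,x)$. The proof of Lemma~\ref{lem:mart}(ii) then gives
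\[
 \E\phi(X_1)\leq U(1,x)-\frac c2\,\E\sigma,
\]
where $\sigma$ is the exit time of $(t,X_t)$ from a fixed smaller neighborhood. The covariance of $X$ is bounded, so $\E\sigma$ has a positive lower bound that does not depend on $X$. The moment bounds show that the expected regrets, divided by $\sqrt T$, converge along the subsequence to $\E\phi(X_1)$. The corollary follows with a smaller constant $c$.
\end{proof}

\end{document}
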